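\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newtheorem*{langer}{Langer's Inequality}
\newtheorem*{restated}{Theorem}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DG}{DG}
\DeclareMathOperator{\SL}{SL}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Average plane-size by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell, Geelen, and Kroeker proved that, apart from direct sums of two lines, the simple complex-representable matroids of rank at least $4$ have bounded average plane-size. We give a short double-counting proof, which shows that the average is less than $12$. We also give short proofs of their bounds on the average size of a rank-$k$ flat and on the average size of all flats. The only geometric input is Langer's inequality on points and lines, for which we include the elementary proof of de Borbon and Panov.
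\end{abstract}

\maketitle

\section{Introduction}

The lines spanned by a finite non-collinear set of points are short on average: the average length is below $3$ in real space, by Melchior~\cite{Melchior}, and below $4$ in complex space, by Hirzebruch~\cite{Hirzebruch}. Planes can behave differently. If the points lie on two skew lines, then each spanned plane contains one of those lines. Campbell, Geelen, and Kroeker~\cite{CGK} proved that, with this one exception, the average plane-size is at most an absolute constant, which they left unspecified. We give a short proof of their theorem with an explicit constant. Like them, we work with matroids; our conventions are in Appendix~\ref{terms}.

\begin{theorem}\label{planes}
Let $M$ be a simple complex-representable matroid with $r(M)\ge 4$. If $M$ is not the direct sum of two lines, then its average plane-size is less than $12$.
\end{theorem}

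The proof in~\cite{CGK} first determines the number of planes up to a constant factor. That step is a case analysis resting on theorems of Beck~\cite{Beck} and Do~\cite{Do}, obtained from the complex Szemer\'edi--Trotter Theorem, and on a consequence of Langer's Inequality~\cite{Langer} due to De Zeeuw~\cite{DeZeeuw}. A second argument gives a matching bound on the sum of the plane-sizes. Campbell, Kroeker, and Lund~\cite{CKL} later extended the theorem to hyperplanes in every rank, and to orientable matroids, also by estimating the number of hyperplanes.

We do not estimate the number of planes. Instead we put a weight on each incident point-plane pair, so that the weights on a plane $P$ add up to at least $|P|-12$ while the weights at any point have negative sum. Both properties are statements about points and lines, in the restriction to the plane and in the contraction of the point respectively. Of the results just listed we need only Langer's Inequality. De Borbon and Panov~\cite{dBP} recently found an elementary proof of that inequality, which we give in Appendix~\ref{langerproof}. With it, the proof of Theorem~\ref{planes} in Sections~\ref{incidences} and~\ref{mainproof} is self-contained.

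Summing a planar inequality over the projections from all of the points is a known technique; for instance, Purdy and Smith~\cite{PS} apply it to real point sets with no three points collinear. What we add is a choice of weights that copes with long lines.

The other two average-size theorems of~\cite{CGK} also have short proofs.

\begin{theorem}\label{kflats}
For each integer $k\ge 2$ there is a number $a_k$ such that, if $M$ is a simple complex-representable matroid with $r(M)\ge 2k-1$, then the rank-$k$ flats of $M$ have average size at most $a_k$.
\end{theorem}

\begin{theorem}\label{allflats}
For each integer $r\ge 0$ there is a number $b_r$ such that, if $M$ is a simple complex-representable matroid with $r(M)=r$, then the flats of $M$ have average size at most $b_r$.
\end{theorem}

The original proofs use Lund's estimate~\cite{Lund} for the number of flats, together with a stratification of the matroid by degenerate sets. In Sections~\ref{chains} and~\ref{flats} we get both theorems from a single counting lemma.

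\section{Speculation}

The average plane-size of the Dowling geometry $\DG(4,\bZ_t)$ approaches $6$ as $t$ grows, so the constant in Theorem~\ref{planes} is within a factor of two of best possible. Geelen~\cite[Conjecture~2.2]{CGK} conjectures that $6$ is asymptotically correct, and we do not settle this. He also conjectures that the right asymptotic value of $b_r$ is $\binom r2$. Our values of $b_r$ are far larger, and the following would be a first step.

\begin{question}
Does Theorem~\ref{allflats} hold with $b_r$ polynomial in $r$?
\end{question}

\section{Counting point-line incidences}\label{incidences}

For a simple matroid $N$, let $I(N)=\sum_{L\in\cL(N)}|L|$. The following result is from~\cite[Proposition~11.3.1]{Langer}; see also~\cite{DeZeeuw}.

\begin{langer}
Let $N$ be a simple, $n$-element, complex-representable matroid with rank at least $3$. If each line has fewer than $\frac23 n$ points, then $I(N)\ge \frac13 n(n+3)$.
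\end{langer}

In this section $N$ is a simple, $n$-element, complex-representable matroid with rank at least $2$, and $L^*$ is a longest line of $N$. Let $\ell=|L^*|$ and $s=n-\ell$. Langer's Inequality applies when $\ell<2s$. Since $\sum_L |L|(|L|-1)=n(n-1)$, it gives
\begin{equation}\label{short}
\sum_{L}|L|(|L|-4)=n(n-1)-3I(N)<0 \qquad\text{if } \ell<2s.
\end{equation}

When $\ell\ge 2s$ we use a standard count of the other lines that meet $L^*$. If such a line has $j$ points outside $L^*$, then its length is $j+1\ge 2j-\binom j2$. Over all of these lines, the numbers $j$ add up to $s\ell$ and the numbers $\binom j2$ add up to at most $\binom s2$. Hence
\begin{equation}\label{long1}
I(N)\ge \ell+2s\ell-\binom s2 .
\end{equation}
As $\sum_{L\ne L^*}|L|(|L|-1)=2s\ell+2\binom s2$, it follows that
\begin{equation}\label{long2}
\sum_{L\neq L^*}|L|(|L|-4)\le 5\binom s2-4s\ell .
\end{equation}

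A {\em near-pencil} is a simple rank-$3$ matroid consisting of a line and one further point, called an {\em apex}. So, if $N$ has rank at least $3$ and is not a near-pencil, then $s\ge 2$. Define
$$ h(d)=\max\{-1,\ d-4,\ 2d-9\}. $$
Part (b) below is a variant of an inequality of Hirzebruch~\cite{Hirzebruch2}, which is the source of the coefficients $2d-9$.

\begin{lemma}\label{lines}
If $N$ has rank at least $3$ and is not a near-pencil, then
\begin{itemize}
\item[(a)] $I(N)\ge 5n-12$, and
\item[(b)] $\sum_{L\in\cL(N)} h(|L|)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $4h(d)\le d(d-4)$, since the differences for the three terms defining $h$ are $(d-2)^2$, $(d-4)^2$, and $(d-6)^2$. If $\ell<2s$, then (b) follows from~(\ref{short}), and Langer's Inequality gives
$$I(N)\ge \tfrac13 n(n+3)=5n-12+\tfrac13(n-6)^2.$$

Otherwise $\ell\ge 2s\ge 4$. By~(\ref{long1}),
$$ I(N)-(5n-12)\ge (s-2)\left(2\ell-\tfrac{s+11}{2}\right)+1>0, $$
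which is (a). Since $\ell\ge 4$ we have $h(\ell)\le 2\ell-8$. So, by~(\ref{long2}),
\begin{align*}
4\sum_L h(|L|) &\le 5\binom s2-4(s-2)\ell-32\\
&\le 4s^2-8s(s-2)-32\\
&=-4(s-2)^2-16,
\end{align*}
which gives (b).
\end{proof}

\section{Average plane-size}\label{mainproof}

We are ready to prove the main result.

\begin{restated}[Theorem~\ref{planes}]
Let $M$ be a simple complex-representable matroid with $r(M)\ge 4$. If $M$ is not the direct sum of two lines, then its average plane-size is less than $12$.
\end{restated}

\begin{proof}
For a plane $P$ and a point $e\in P$, let $d(e,P)$ be the number of lines of $M|P$ through $e$. In each plane that is a near-pencil, designate one apex. (There is a choice only when the plane has three points.) Define
$$
w(e,P)=\begin{cases}
d(e,P)-4 &\text{if $P$ is not a near-pencil,}\\
2d(e,P)-9 &\text{if $P$ is a near-pencil with designated apex $e$,}\\
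-1 &\text{otherwise.}
\end{cases}
$$
In all three cases $w(e,P)\le h(d(e,P))$.

\begin{claim}
For each plane $P$, we have $\sum_{e\in P}w(e,P)\ge |P|-12$.
\end{claim}

\begin{proof}[Proof of claim.]
If $P$ is not a near-pencil, then the sum is $I(M|P)-4|P|$, and we apply Lemma~\ref{lines}(a). If $P$ is a near-pencil, then its apex is on $|P|-1$ lines, so the sum is $2(|P|-1)-9-(|P|-1)=|P|-10$.
\end{proof}

\begin{claim}
For each point $e$, we have $\sum_{P\ni e}w(e,P)<0$.
\end{claim}

\begin{proof}[Proof of claim.]
The matroid $N=\si(M/e)$ has rank at least $3$. Its lines correspond to the planes $P$ of $M$ through $e$, and their lengths are the numbers $d(e,P)$. So, by Lemma~\ref{lines}(b), we may assume that $N$ is a near-pencil.

The line and the apex that make up $N$ correspond to a plane $P_0$ and a line $L_0$ of $M$, both through $e$, with $P_0\cup L_0=E(M)$. If $P_0$ were a near-pencil with apex $e$, then $E(M)$ would be the union of the lines $P_0\setminus\{e\}$ and $L_0$. As $r(M)\ge 4$, the matroid $M$ would be their direct sum, contrary to hypothesis. Thus, writing $d=d(e,P_0)$, we have
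$$w(e,P_0)\le\max\{-1,\,d-4\}<d.$$
The other planes through $e$ correspond to the $d$ two-point lines through the apex of $N$, and each has weight at most $h(2)=-1$. So the sum is negative.
\end{proof}

By the two claims,
$$ \sum_{P\in\cP(M)}(|P|-12)\le \sum_{P\in\cP(M)}\,\sum_{e\in P}w(e,P)=\sum_{e\in E(M)}\,\sum_{P\ni e}w(e,P)<0, $$
so the average plane-size is less than $12$.
\end{proof}

\section{Counting chains of flats}\label{chains}

We turn to Theorems~\ref{kflats} and~\ref{allflats}. They need just one fact about lines.

\begin{lemma}\label{squares}
If $L^*$ is a longest line in a simple complex-representable matroid $N$, then $\sum_{L\ne L^*}|L|^2\le 4I(N)$.
\end{lemma}

\begin{proof}
In the notation of Section~\ref{incidences}, use~(\ref{short}) when $\ell<2s$. When $\ell\ge 2s$, use~(\ref{long2}), whose right side is then at most $0$.
\end{proof}

Let $M$ be a simple matroid. For $k\ge 0$, we let
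\begin{itemize}
\item $W_k$ be the number of rank-$k$ flats,
\item $S_k$ be the sum of the sizes of the rank-$k$ flats,
\item $C_k$ be the number of pairs $(G,F)\in\cF_{k-1}\times\cF_k$ with $G\subset F$, and
\item $\Phi_k$ be the number of chains $F_0\subset\cdots\subset F_k$ with $F_i\in\cF_i$ for each $i$.
\end{itemize}
Thus $W_0=\Phi_0=1$ and $S_0=C_0=0$. For $k\ge 1$ we have
\begin{equation}\label{contract}
S_k=\sum_{e\in E(M)}W_{k-1}(\si(M/e)),\qquad
\Phi_k=\sum_{e\in E(M)}\Phi_{k-1}(\si(M/e)).
\end{equation}
A classical theorem of Basterfield and Kelly~\cite{BK} and Greene~\cite{Greene} says that a matroid has at least as many hyperplanes as points. Applying it to each rank-$k$ flat gives the first inequality in
\begin{equation}\label{compare}
S_k\le C_k\le \Phi_k .
\end{equation}
The second holds since each pair $(G,F)$ extends downwards to a chain.

\begin{lemma}\label{covers}
In a simple complex-representable matroid $M$, for all positive integers $k$ and $t$,
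$$ C_k\le (k-1)W_{k-1}+\frac 4t\,\Phi_k+t^{k^2}W_k .$$
\end{lemma}

\begin{proof}
Since $C_1=W_1$, we may assume that $2\le k\le r(M)$. For $H\in\cF_{k-2}$ and $F\in\cF_k$ with $H\subset F$, let $d(H,F)$ be the number of rank-$(k-1)$ flats between $H$ and $F$. For fixed $H$, these numbers are the line-lengths of $\si(M/H)$; let $F_H$ be a flat $F$ that gives a longest line.

For each $G\in\cF_{k-1}$ fix a basis $B_G$, and call the $k-1$ flats $\cl(B_G\setminus\{b\})$, for $b\in B_G$, the {\em sides} of $G$. Each pair $(G,F)$ counted by $C_k$ falls into at least one of the following cases.

\medskip\noindent\textbf{Case 1.} {\em $F=F_H$ for some side $H$ of $G$.}

Each $G$ is in at most $k-1$ such pairs, so there are at most $(k-1)W_{k-1}$ of them.

\medskip\noindent\textbf{Case 2.} {\em $F\ne F_H$ and $d(H,F)>t$ for some side $H$ of $G$.}

For fixed $H\in\cF_{k-2}$, Lemma~\ref{squares} gives
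$$ \sum_{\substack{F\ne F_H\\ d(H,F)>t}} d(H,F)\le \frac1t\sum_{F\neq F_H}d(H,F)^2\le\frac 4t\sum_F d(H,F), $$
where $F$ ranges over the rank-$k$ flats containing $H$. Now sum over $H$. The left side counts each pair in this case at least once. On the right, $\sum_H\sum_F d(H,F)$ counts chains of flats with ranks $k-2$, $k-1$, and $k$, so it is at most $\Phi_k$. Hence there are at most $\frac4t\Phi_k$ pairs in this case.

\medskip\noindent\textbf{Case 3.} {\em $d(H,F)\le t$ for every side $H$ of $G$.}

Consider $x\in F\setminus G$. Since $B_G\cup\{x\}$ is independent, the $k-1$ flats $\cl(H\cup\{x\})$, for $H$ a side of $G$, have intersection $\{x\}$. So these flats determine $x$. Each of them lies between $H$ and $F$ and differs from $G$, which leaves fewer than $t$ possibilities for it. Therefore $|F\setminus G|<t^{k-1}$.

Now fix $F$ and order its elements. Given $G$, form a basis $g_1,\ldots,g_{k-1}$ of $G$ by letting $g_i$ be the first element of $F\setminus\cl(\{g_1,\ldots,g_{i-1}\})$ that belongs to $G$. As $|F\setminus G|<t^{k-1}$, it is among the first $t^{k-1}$ elements of that set. So at most $(t^{k-1})^{k-1}$ bases arise in this way, and each determines $G$. Hence there are at most $t^{k^2}W_k$ pairs in this case.

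\medskip
Adding the three bounds proves the lemma.
\end{proof}

\section{The average size of flats}\label{flats}

By~(\ref{compare}), it is enough to bound the average number of chains below a flat, and this stronger statement can be proved by induction.

\begin{restated}[Theorem~\ref{kflats}]
For each integer $k\ge 2$ there is a number $a_k$ such that, if $M$ is a simple complex-representable matroid with $r(M)\ge 2k-1$, then the rank-$k$ flats of $M$ have average size at most $a_k$.
\end{restated}

\begin{proof}
We find positive integers $a_k$ such that $\Phi_k\le a_kW_k$ whenever $r(M)\ge 2k-1$, starting with $a_1=1$. Let $k\ge2$. The induction hypothesis applies to each $\si(M/e)$, so~(\ref{contract}) and~(\ref{compare}) give
$$\Phi_k\le a_{k-1}S_k\le a_{k-1}C_k.$$
For each $G\in\cF_{k-1}$, the matroid $M/G$ has rank at least $k$, and so has at least $k$ points. Thus $kW_{k-1}\le C_k$. By Lemma~\ref{covers} with $t=8ka_{k-1}$,
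$$ C_k\le \frac{k-1}{k}\,C_k+\frac1{2k}\,C_k+t^{k^2}W_k. $$
Hence $C_k\le 2kt^{k^2}W_k$, and we can take $a_k=2kt^{k^2}a_{k-1}$.
\end{proof}

\begin{restated}[Theorem~\ref{allflats}]
For each integer $r\ge 0$ there is a number $b_r$ such that, if $M$ is a simple complex-representable matroid with $r(M)=r$, then the flats of $M$ have average size at most $b_r$.
\end{restated}

\begin{proof}
Let $W$, $S$, $C$, and $\Phi$ be the sums of $W_k$, $S_k$, $C_k$, and $\Phi_k$ over $0\le k\le r$. We find positive integers $b_r$ such that $\Phi\le b_rW$, starting with $b_0=1$. For $r\ge 1$, induction together with~(\ref{contract}) and~(\ref{compare}) gives
$$ \Phi\le 1+b_{r-1}S\le W+b_{r-1}C. $$
Summing Lemma~\ref{covers} over $1\le k\le r$, with $t=8b_{r-1}$, gives
$$ C\le \bigl(r+t^{r^2}\bigr)W+\frac{\Phi}{2b_{r-1}}. $$
So we can take $b_r=2+2b_{r-1}\bigl(r+t^{r^2}\bigr)$.
\end{proof}

\appendix

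\section{Matroid terminology}\label{terms}

We follow Oxley~\cite{Oxley}. A simple complex-representable matroid $M$ is given by a finite set $E(M)$ of non-zero complex vectors, no two parallel. The {\em rank} of a subset $X$ is the dimension of its span, and $\cl(X)$ is the set of elements in that span. If $X=\cl(X)$, then $X$ is a {\em flat}. We write $\cF_k$ for the set of rank-$k$ flats. Flats of ranks $1$, $2$, $3$, and $r(M)-1$ are {\em points}, {\em lines}, {\em planes}, and {\em hyperplanes}; the sets of lines and planes are $\cL(M)$ and $\cP(M)$. The matroid $M$ is the {\em direct sum of two lines} when it has rank $4$ and $E(M)$ is the union of two lines.

The restriction $M|X$ keeps only the vectors in $X$. For a flat $H$, we obtain $M/H$ by taking the vectors outside $H$ modulo the span of $H$, and we obtain $\si(M/H)$ by then keeping one vector from each parallel class. The rank-$i$ flats of $\si(M/H)$ correspond, preserving inclusion, to the flats of $M$ that contain $H$ and have rank $r(H)+i$.

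\section{Langer's Inequality}\label{langerproof}

The argument here is due to de Borbon and Panov~\cite[Corollary~4.1]{dBP}; see also Kroeker and Lund~\cite{KL}. It begins with a normalization that they obtain from the Kempf--Ness Theorem and that is also known as radial isotropic position~\cite{Barthe,Forster}. We prove the case that we need.

\begin{proof}[Proof of Langer's Inequality]
A generic linear map to $\bC^3$ preserves the points and lines of $N$, so we may assume that $N$ is represented by $v_1,\ldots,v_n\in\bC^3$. The hypothesis on lines forces $n\ge 4$. We first show that
$$f(A)=\sum_{i=1}^n\log\|Av_i\|$$
attains a minimum on $\SL_3(\bC)$. Let $c$ be the least value of $\log|\det(v_p,v_q,v_r)|$ over all bases $\{v_p,v_q,v_r\}$ of $N$.

Given $A$, relabel the vectors so that the numbers $x_i=\log\|Av_i\|$ are non-decreasing, and let $v_j$ be the first vector outside the span of $v_1$ and $v_2$. Then $j-1<\frac23n$, and Hadamard's inequality gives $x_1+x_2+x_j\ge c$. Therefore
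\begin{align*}
f(A)&\ge x_1+(j-2)x_2+(n-j)x_j+x_n\\
&=\tfrac n3(x_1+x_2+x_j)+\left(\tfrac n3-1\right)(x_2-x_1)\\
&\qquad+\left(\tfrac{2n}3-j+1\right)(x_j-x_2)+(x_n-x_j)\\
&\ge \tfrac13nc+\tfrac13(x_n-x_1).
\end{align*}
Since also $x_1\le f(A)/n$, an upper bound on $f(A)$ gives an upper bound on every $\|Av_i\|$, and hence on $\|A\|$. So the sublevel sets of $f$ are compact, and $f$ has a minimizer $A$.

After replacing each $v_i$ with $Av_i/\|Av_i\|$, we may assume that the $v_i$ are unit vectors and that the identity minimizes $f$. Let $T=\sum_i v_iv_i^*$. For each Hermitian matrix $X$ with trace $0$, the derivative of $f(\exp(\tau X))$ at $\tau=0$ is $\tr(XT)$, and this must vanish. So $T$ is a scalar matrix. Its trace is $n$, and hence $\tr(T^2)=\frac13n^2$.

For a line $L$, the Hermitian matrix $T_L=\sum_{v_i\in L}v_iv_i^*$ has rank $2$ and trace $|L|$, so $\tr(T_L^2)\ge\frac12|L|^2$. Since any two points are on exactly one line,
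\begin{align*}
\tfrac13n^2-n=\sum_{p\ne q}|v_p^*v_q|^2&=\sum_L\bigl(\tr(T_L^2)-|L|\bigr)\\
&\ge\tfrac12\sum_L|L|(|L|-2)=\tfrac12\bigl(n(n-1)-I(N)\bigr).
\end{align*}
This rearranges to $I(N)\ge\frac13n(n+3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barthe}
F. Barthe, On a reverse form of the Brascamp--Lieb inequality, {\it Invent. Math.}, 134 (1998), 335--361.

\bibitem{BK}
J.G. Basterfield, L.M. Kelly, A characterization of sets of $n$ points which determine $n$ hyperplanes, {\it Proc. Cambridge Philos. Soc.}, 64 (1968), 585--588.

\bibitem{Beck}
J. Beck, On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H os in combinatorial geometry, {\it Combinatorica}, 3 (1983), 281--297.

\bibitem{CGK}
R. Campbell, J. Geelen, M.E. Kroeker, Average plane-size in complex-representable matroids, arXiv:2310.02826 (2023).

\bibitem{CKL}
R. Campbell, M.E. Kroeker, B. Lund, Characterizing real-representable matroids with large average hyperplane-size, arXiv:2410.05513 (2024).

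\bibitem{dBP}
M. de Borbon, D. Panov, The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections, arXiv:2601.15430 (2026).

\bibitem{DeZeeuw}
F. de Zeeuw, Spanned lines and Langer's inequality, arXiv:1802.08015 (2018).

\bibitem{Do}
T. Do, Extending Erd\H os--Beck's theorem to higher dimensions, {\it Comput. Geom.}, 90 (2020), 101625.

\bibitem{Forster}
J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, {\it J. Comput. System Sci.}, 65 (2002), 612--625.

\bibitem{Greene}
C. Greene, A rank inequality for finite geometric lattices, {\it J. Combin. Theory}, 9 (1970), 357--364.

\bibitem{Hirzebruch}
F. Hirzebruch, Arrangements of lines and algebraic surfaces, in {\it Arithmetic and Geometry}, vol.~2, Birkh\"auser (1983), 113--140.

\bibitem{Hirzebruch2}
F. Hirzebruch, Singularities of algebraic surfaces and characteristic numbers, {\it Contemp. Math.}, 58 (1986), 141--155.

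\bibitem{KL}
M.E. Kroeker, B. Lund, Ordinary lines, point degrees, and matroid density, arXiv:2610.21415 (2026).

\bibitem{Langer}
A. Langer, Logarithmic orbifold Euler numbers of surfaces with applications, {\it Proc. London Math. Soc.}, 86 (2003), 358--396.

\bibitem{Lund}
B. Lund, Essential dimension and the flats spanned by a point set, {\it Combinatorica}, 38 (2018), 1149--1174.

\bibitem{Melchior}
E. Melchior, \"Uber Vielseite der projektiven Ebene, {\it Deutsche Mathematik}, 5 (1941), 461--475.

\bibitem{Oxley}
J. Oxley, {\it Matroid Theory}, second edition, Oxford University Press (2011).

\bibitem{PS}
G.B. Purdy, J.W. Smith, Lines, circles, planes and spheres, {\it Discrete Comput. Geom.}, 44 (2010), 860--882.

\end{thebibliography}

\end{document}
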